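\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\len}{len}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
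\newcommand{\lieg}{\mathfrak g}
\newcommand{\liea}{\mathfrak a}
\newcommand{\inv}{^{-1}}
\newcommand{\ltop}{\lambda_{\mathrm{top}}}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}}

\begin{document}

\title[Typical and maximal growth of cocycles]
{Zimmer's conjecture for non-uniform lattices: typical and maximal growth of cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown, Fisher, and Hurtado proved that exponential growth of a linear cocycle over an
irreducible higher-rank lattice is detected by a Cartan-invariant measure projecting to
the Haar measure. This is the main result of their work on Zimmer's conjecture for
non-uniform lattices. We give a short proof of it in full generality. The key step bounds
an arbitrary length function on the lattice by its Haar averages, using exponential mixing
along a path of the kind introduced by Leuzinger and Young. We only take limits of
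measures that already project to the Haar measure, so escape of mass does not arise.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}
The following case of Zimmer's conjecture illustrates the results discussed here.

\begin{theorem}[Brown--Fisher--Hurtado]\label{thm:sample}
Let $n\ge3$ and $\delta>0$, and let a lattice in $\SL(n,\R)$ act on a compact manifold $M$
by $C^{1+\delta}$ diffeomorphisms. The action factors through a finite group if
$\dim M<n-1$, or if $\dim M=n-1$ and a volume form is preserved.
\end{theorem}

Nearly all of the paper \cite{BFH3}, where this is proved for arbitrary lattices, is
devoted to one statement, Theorem~\ref{thm:D} below. It says that if derivatives grow
exponentially along some sequence in a lattice $\Gamma\subset G$, then the induced action of
a split Cartan subgroup has a positive Lyapunov exponent for a measure lying over the Haar
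measure of $G/\Gamma$. The difficulty is that the orbits which exhibit the growth may be
very atypical, and may spend most of their time far out in $G/\Gamma$.

We show that each such orbit segment can be replaced by a bounded number of typical
segments of comparable length. This gives a complete proof of Theorem~\ref{thm:D}, contained
in Sections~\ref{sec:prelim}--\ref{sec:measure}, from three standard facts about lattices.
The passage from Theorem~\ref{thm:D} to finiteness of actions rests on results that predate
\cite{BFH3}. We quote them, as is done there.

\subsection{History and background}
In the 1980s Zimmer conjectured that higher-rank lattices have no infinite volume-preserving
actions on compact manifolds of small dimension. Farb and Shalen extended the conjecture to
general actions; see \cite{BFH1} for the history. Brown, Fisher, and Hurtado proved
Theorem~\ref{thm:sample} first for cocompact lattices \cite{BFH1}, then for $\SL(n,\Z)$
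\cite{BFH2}, and finally for all lattices \cite{BFH3}. Each proof builds on the previous
ones. The extensions to $C^1$ actions \cite{BDZ} and to many non-split groups \cite{ABZ}
take Theorem~\ref{thm:D}, or its earlier special cases, as an input. We know of no other
proof of it for general lattices.

The geometric idea of our proof appears in the work of Leuzinger and Young \cite{LY} on
filling functions of arithmetic groups. The relation is explained in
Section~\ref{sec:compare}.

\subsection{Critical dimensions and general results}
Let $G$ be a semisimple Lie group with finitely many connected components, and let $\liea$
be the Lie algebra of a split Cartan subgroup. The center of $G$ may be infinite. A
\emph{coarse root} $[\chi]$ is a class of restricted roots under positive proportionality.
The \emph{minimal resonant codimension} of $G$ is
\begin{equation}\label{eq:r}
r(G)=\min_{0\ne Y\in\liea}\#\{[\chi]:\chi(Y)<0\}.
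\end{equation}
If $G$ is simple and $\R$-split, this is the least codimension $v(G)$ of a proper parabolic
subgroup. For example, $r(\SL(n,\R))=n-1$. Thus Theorems~\ref{thm:sample} and~\ref{thm:A} are
special cases of Theorem~\ref{thm:B}. Theorems~\ref{thm:A}--\ref{thm:D} are all due to Brown,
Fisher, and Hurtado, and we keep the letters they have in \cite{BFH3}.

\begin{maintheorem}\label{thm:A}
Let $\Gamma$ be a lattice in a connected $\R$-split simple Lie group $G$ of real rank at
least $2$. A $C^{1+\delta}$ action of $\Gamma$ on a compact manifold $M$, with $\delta>0$,
has finite image if $\dim M<v(G)$, or if $\dim M=v(G)$ and a volume form is preserved.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Let $\Gamma$ be a lattice in a semisimple Lie group $G$ whose non-compact simple factors all
have real rank at least $2$. Let $\alpha\colon\Gamma\to\Diff^{1+\delta}(M)$ be an action on
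a compact manifold, where $0<\delta\le1$. Suppose that
\begin{enumerate}
\item $\dim M<r(G)$, or
\item $\dim M\le r(G)$ and $\alpha$ preserves a volume form.
\end{enumerate}
Then $\alpha(\Gamma)$ is finite.
\end{maintheorem}

\subsection{Proof of Theorem~\ref{thm:B}}
The three steps are those of \cite{BFH1,BFH3}. By Section~\ref{sec:hyp}, we may assume that
$G$ is a direct product of connected simple groups of real rank at least $2$ and that
$\Gamma$ is irreducible.

\step{Step 1: Growth of derivatives}
Write $\len$ for the word length on $\Gamma$ with respect to a finite generating set.

\begin{definition}
An action of $\Gamma$ by automorphisms of a normed vector bundle has \emph{subexponential
growth} if for each $\varepsilon>0$ there is $C_\varepsilon$ with
$\|\gamma v\|\le C_\varepsilon e^{\varepsilon\len(\gamma)}\|v\|$ for all $\gamma\in\Gamma$
and all vectors $v$. When this holds for the action $D\alpha$ on $TM$, one says that
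$\alpha$ has \emph{uniform subexponential growth of derivatives}.
\end{definition}

\begin{maintheorem}\label{thm:C}
Under the hypotheses of Theorem~\ref{thm:B}, the action $\alpha$ has uniform subexponential
growth of derivatives.
\end{maintheorem}

We prove this in Section~\ref{sec:C} for $G$ and $\Gamma$ as just described. That suffices
for Theorem~\ref{thm:B}, which in turn contains the general case of Theorem~\ref{thm:C}.

\step{Step 2: A compact group containing the image}
By de la Salle \cite{dlS}, $\Gamma$ has strong property (T). This has the following
consequence.

\begin{theorem}\label{thm:T}
Let $\Gamma$ be a lattice in a product of connected simple Lie groups of real rank at least
$2$. If $\alpha\colon\Gamma\to\Diff^{1+\delta}(M)$ has uniform subexponential growth of
derivatives, then $\alpha(\Gamma)$ lies in a compact Lie group of homeomorphisms of $M$.
\end{theorem}

For $C^2$ actions this comes from \cite[Theorem~2.4]{BFH1}. For lower regularity see
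\cite[Proposition~5 and the proof of Corollary~2]{BDZ}, or \cite[\S3.1]{ABZ}.

\step{Step 3: Homomorphisms to compact groups}
Let $H$ be the closure of $\alpha(\Gamma)$ in this compact group. After passing to a
subgroup of finite index, $H$ is connected. It is semisimple, since $\Gamma$ has property
(T) and hence finite abelianization. Central elements of $\Gamma$ map to central elements of
$H$, so $\alpha$ induces a homomorphism $\Ad(\Gamma)\to\Ad(H)$ with dense image. By
Margulis's superrigidity and arithmeticity theorems \cite{Mar}, each simple factor of $H$ is
locally a compact form of a simple factor of the complexification of $G$. Every non-trivial
homogeneous space of such a compact form has dimension greater than $r(G)$; see
\cite[\S2.3]{BFH1} for both assertions. Since $\dim M\le r(G)$, the group $H$ is trivial.
\qed

\section{Reduction to an inequality and outline of its proof}

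\subsection{Standing hypotheses and notation}\label{sec:hyp}
In proving Theorem~\ref{thm:B} we may pass to subgroups of finite index in $\Gamma$ and pull
the action back to a lattice in a covering group. So we may assume that $G$ is connected and
is the direct product of its simple factors. If the center was finite, it remains finite.
Write $G=G_c\times G'$, where $G_c$ is the product of the compact factors. The group
$\Gamma\cap G_c$ is finite, and by Selberg's lemma the projection of $\Gamma$ to $G_c$ is
virtually torsion-free. Hence a subgroup of finite index meets $G_c$ trivially and embeds as
a lattice in $G'$. A further subgroup of finite index is a product of irreducible lattices
in subproducts $G_j$ of $G'$. Since $r(G_j)\ge r(G)$, it is enough to treat each of these.

From now on we assume only the following, which allows factors of rank one.
\begin{enumerate}
\item {\it $G$ is a connected semisimple Lie group of real rank at least $2$ with no compact
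factors. Its center $Z$ may be infinite.}
\item {\it $\Gamma$ is an irreducible lattice in $G$, cocompact or not.}
\end{enumerate}

Fix a Cartan involution $\theta$ and an Iwasawa decomposition $G=KAN$. Then $Z\subset K$,
the quotient $K/Z$ is compact, and $G=KAK$. The group $Z_0=Z\cap\Gamma$ has finite index in
$Z$ \cite[Chapter~IX, Lemma~6.1]{Mar}. So $K/Z_0$ is compact and $\Ad(\Gamma)$ is an
irreducible lattice in $\Ad(G)$. Let $m$ be the Haar probability measure on $G/\Gamma$,
which is $A$-ergodic by Moore's theorem. Let $m_G$ be the Haar measure on $G$ that agrees
locally with $m$.

Give $G$ the right-invariant Riemannian metric defined by $\theta$ and the Killing form, and
let $|g|$ be the distance from $g$ to the identity. Then $|g\inv|=|g|$ and
$|gg'|\le|g|+|g'|$. Projecting to the symmetric space $K\backslash G$ shows that
\begin{equation}\label{eq:kak}
|kak'|\ge|a|=\|\log a\|\qquad(k,k'\in K,\ a\in A).
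\end{equation}
For $x\in G/\Gamma$ put $h(x)=\min\{|g|:g\Gamma=x\}$, so that $h(gx)\le|g|+h(x)$. Choose a
Borel section $\sigma\colon G/\Gamma\to G$ with $|\sigma(x)|=h(x)$. The \emph{return cocycle}
is
\[
\beta(g,x)=\sigma(gx)\inv g\,\sigma(x)\in\Gamma .
\]
It satisfies $\beta(gg',x)=\beta(g,g'x)\beta(g',x)$.

\subsection{The main technical theorem}\label{sec:D}
Let $\calE_0$ be a finite-dimensional normed vector bundle over a compact metric space
$X_0$, and let $\Gamma$ act on it by continuous bundle automorphisms. The main example is
$\calE_0=TM$ for a $C^1$ action on $X_0=M$. The group $G$ acts on the left on
\[
X=(G\times X_0)/\Gamma\qquad\text{and}\qquad\calE=(G\times\calE_0)/\Gamma,
\]
where $(g,p)\gamma=(g\gamma,\gamma\inv p)$. Write $\calA(g,q)$ for the linear map from the
fiber of $\calE$ at $q\in X$ to the fiber at $gq$.

The section $\sigma$ gives Borel identifications $X=G/\Gamma\times X_0$ and
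$\calE=G/\Gamma\times\calE_0$, under which $g(x,v)=(gx,\beta(g,x)v)$. We use them to
transfer the norm of $\calE_0$ to $\calE$. Let $a\in G$, and let $\mu$ be an $a$-invariant
probability measure on $X$ projecting to $m$. The functions
$\log\|\calA(a,\cdot)^{\pm1}\|$ lie in $L^p(\mu)$ for all finite $p$, by
Theorem~\ref{thm:facts}(2) and \eqref{eq:cbound} below. The \emph{average top Lyapunov
exponent} is
\[
\ltop(a,\mu)=\lim_{n\to\infty}\frac1n\int\log\|\calA(a^n,q)\|\,d\mu(q).
\]

\begin{maintheorem}\label{thm:D}
Suppose that the action of $\Gamma$ on $\calE_0$ does not have subexponential growth. Then
$X$ carries a $ZA$-invariant Borel probability measure $\mu$ which projects to $m$ and
satisfies $\ltop(a,\mu)>0$ for some $a\in ZA$.
\end{maintheorem}

This includes both \cite[Theorem~D]{BFH3} and its extension to general bundles in
\cite[\S6]{BFH3}.

\begin{remark}
In \cite{BFH3} the bundle $\calE$ carries a continuous norm built from Siegel sets. The
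choice is immaterial, because any two Borel norms for which
$\log\|\calA(a,\cdot)^{\pm1}\|\in L^1(\mu)$ give the same exponent. Indeed,
$\frac1n\log\|\calA(a^n,\cdot)\|$ converges in $L^1(\mu)$ for each norm by Kingman's theorem.
The two sequences differ by at most $\frac1n(u+u\circ a^n)$ for a finite Borel function $u$,
and this tends to $0$ in measure.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:C}}\label{sec:C}
In this subsection $\calE_0=TM$. We quote the invariance principle of Brown, Rodriguez Hertz,
and Wang.

\begin{proposition}[{\cite[Proposition~5.1]{BRHW}, \cite[Proposition~3.5 and \S5.5]{BFH1}}]
\label{prop:inv}
Let $\alpha$ be as in Theorem~\ref{thm:B}. Every $A$-invariant, $A$-ergodic probability
measure on $X$ that projects to $m$ is $G$-invariant.
\end{proposition}

The two references are written for groups with finite center. The proposition is quoted in
\cite[\S2.2]{BFH3} for arbitrary center, and we take it in the same generality without
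reproving it. This concerns only the case of infinite center in
Theorems~\ref{thm:A}--\ref{thm:C}. Theorems~\ref{thm:D} and~\ref{thm:E} do not use the
proposition.

The next lemma is usually derived from Zimmer's cocycle superrigidity theorem. In our range
of dimensions, the familiar symmetry of Lyapunov exponents under the Weyl group is enough.

\begin{lemma}\label{lem:zero}
Suppose that $\dim M\le r(G)$, and let $\mu$ be a $G$-invariant, $A$-ergodic probability
measure on $X$. Then $\ltop(za,\mu)\le0$ for all $z\in Z$ and $a\in A$.
\end{lemma}

\begin{proof}
By Oseledets' theorem for abelian groups, the exponents of the elements of $A$ are given by
at most $\dim M$ linear functionals on $\liea$. The normalizer of $A$ preserves $\mu$, so
the Weyl group permutes these functionals. Identify $\liea^*$ with $\liea$, and let $n(Y)$
be the number of positive coarse roots that are negative at $Y\in\liea$. A simple
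reflection changes $n(Y)$ by at most $1$. On a non-zero Weyl orbit, $n$ vanishes at the
dominant element and is at least $r(G)$ at the antidominant one, by \eqref{eq:r}. Such an
orbit therefore has more than $r(G)$ elements. So all the functionals vanish, and
$\ltop(a,\mu)=0$.

Since $z$ is central and $\mu$ is ergodic, the exponents of $z$ and their multiplicities are
constant almost everywhere, and every $g\in G$ preserves the top Oseledets subbundle
$\calE'$ of $z$. The map $g\mapsto\int\log|\det\calA(g,\cdot)|_{\calE'}|\,d\mu$ is a
homomorphism $G\to\R$, so it vanishes. Its value at $z$ is $\dim\calE'\cdot\ltop(z,\mu)$.
Hence $\ltop(za,\mu)\le\ltop(z,\mu)+\ltop(a,\mu)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If the conclusion fails, Theorem~\ref{thm:D} gives $\mu$ and $a\in ZA$ with
$\ltop(a,\mu)>0$. As $m$ is $A$-ergodic, almost every $A$-ergodic component $\mu'$ of $\mu$
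projects to $m$. Then $\mu'$ is $G$-invariant by Proposition~\ref{prop:inv}, and
$\ltop(a,\mu')\le0$ by Lemma~\ref{lem:zero}. But $\ltop(a,\mu)$ is the average of the
numbers $\ltop(a,\mu')$, by dominated convergence. This is a contradiction.
\end{proof}

\subsection{Length functions and outline of the proof of Theorem~\ref{thm:D}}
A \emph{length function} on $\Gamma$ is a map $\ell\colon\Gamma\to[0,\infty)$ with
$\ell(1)=0$, $\ell(\gamma\inv)=\ell(\gamma)$, and
$\ell(\gamma\gamma')\le\ell(\gamma)+\ell(\gamma')$. Given $\ell$, define
\[
c(g,x)=\ell(\beta(g,x)),\qquad L(g)=\int_{G/\Gamma}c(g,x)\,dm(x).
\]
We think of $c(g,x)$ as the cost of moving from $x$ to $gx$, and of $L(g)$ as the average
cost. The new ingredient of this paper is the following inequality.

\begin{maintheorem}\label{thm:E}
For every length function $\ell$ on $\Gamma$ there is a constant $C$ such that
\begin{equation}\label{eq:E}
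\ell(\gamma)\le C+C\sup\{L(g):g\in A\cup Z_0,\ |g|\le C|\gamma|\}
\qquad\text{for all }\gamma\in\Gamma .
\end{equation}
In particular, if $L(a^n)/n\to0$ for every $a\in ZA$, then for each $\varepsilon>0$ there is
$C_\varepsilon$ with $\ell\le\varepsilon\len+C_\varepsilon$.
\end{maintheorem}

The $KAK$ decomposition reduces \eqref{eq:E} to a bound on $c(a,x)$ when $a\in A$ and both
$x$ and $ax$ lie in a fixed compact set. Replace $x$ by $y=wx$, where $w$ is random among
the elements for which $w$ and $awa\inv$ are both small. This changes the cost by a bounded
amount. Since the rank is at least $2$, there is $a_\perp\in A$ orthogonal to $a$ and of the
same length. For a large constant $R$, we travel from $y$ to $ay$ along the detour
\begin{equation}\label{eq:detour}
y\ \to\ a^{-R}y\ \to\ a_\perp^Ra^{-R}y\ \to\ a_\perp^Ra^{R+1}y\ \to\ a^{R+1}y\ \to\ ay .
\end{equation}
The first leg is typical because $w$ is spread over a set of unit size in every direction
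that $a\inv$ expands. The last leg is symmetric to the first. On the other three legs we are
at distance at least $R|a|$ from $y$ in its $A$-orbit. The law of $y$ is smooth at a scale
$e^{-O(|a|)}$, so exponential mixing makes these legs typical as well.

To deduce Theorem~\ref{thm:D}, let $\ell(\gamma)$ be the largest value of
$|\log\|\gamma v\||$ over unit vectors $v\in\calE_0$. Theorem~\ref{thm:E} gives $a\in ZA$
for which $L(a^n)$ grows linearly. We choose an extremal vector above every point of
$G/\Gamma$, integrate against $m$, and average along the orbits. All the measures so
obtained project to $m$.

\subsection{Comparison with earlier work}\label{sec:compare}
The proof in \cite{BFH3} starts from orbit segments of maximal growth and improves their
empirical measures until they project to $m$. To prevent loss of mass and of exponent in the
limits, it treats in turn the center, unipotent subgroups, minimal parabolic
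$\Q$-subgroups, and subgroups of $\Q$-rank one, and then applies a bounded generation theorem
of Witte Morris \cite{WM}. It uses Siegel sets, the Borel--Serre compactification,
quantitative non-divergence, Ratner's theorems, cut-off cocycles, and the averaging scheme of
\cite{BFH1}, which depends on the type of the root system. None of these appears in our
argument. What remains are the three facts in Theorem~\ref{thm:facts}, all of which
\cite{BFH3} also uses. Arithmeticity and reduction theory enter Theorem~\ref{thm:D} only
through the proofs of those facts.

The shape of the path \eqref{eq:detour} is due to Leuzinger and Young \cite[\S1.1]{LY}. In
reproving the theorem of Lubotzky, Mozes, and Raghunathan, they join two points of the thick
part by two rays and a large arc in a random flat, and they use results of Kleinbock and
Margulis to control the distance from this path to the thick part. We estimate instead the
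cost of such a path for an arbitrary length function, in terms of the averages $L$. No
result of \cite{LY} is used; the two estimates we need are proved in
Section~\ref{sec:bowen}.

The use of $KAK$ and of the fiberwise supremum of the cocycle is taken from
\cite{BFH1,BFH3}. Lemma~\ref{lem:qi}, which deals with infinite center, follows
\cite[\S3]{BFH3}. The construction in Section~\ref{sec:measure} is the Krylov--Bogolyubov
argument with a fixed marginal, which is standard for random dynamical systems; compare
\cite[Chapter~1]{Arn} and \cite{Cao}.

\section{Geometry of lattices and exponential mixing}\label{sec:prelim}

Fix a length function $\ell$. We write $s\lesssim t$ if $s\le Ct$, where $C$ depends only on
$G$, $\Gamma$, $\ell$, and auxiliary choices that are fixed once and for all. We write
$s\asymp t$ if $s\lesssim t\lesssim s$.

\subsection{Three standard facts}
Let $C^\infty_2$ be the space of smooth real functions on $G/\Gamma$ all of whose derivatives
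along $\lieg$ lie in $L^2(m)$. For $f\in C_2^\infty$ put $\calS_k(f)=\sum_D\|Df\|_2$, where
$D$ runs over the monomials of degree at most $k$ in a fixed basis of $\lieg$.

\begin{theorem}\label{thm:facts}
Let $G$ and $\Gamma$ be as in Section~\ref{sec:hyp}, with $Z$ trivial.
\begin{enumerate}
\item $\len(\gamma)\lesssim|\gamma|$ for all $\gamma\in\Gamma$.
\item $h\in L^p(m)$ for all $p<\infty$.
\item There are $k\in\N$ and $\kappa>0$ such that, for all $b\in A$ and
$f_1,f_2\in C_2^\infty$,
\[
\Bigl|\int f_1(bx)f_2(x)\,dm(x)-\int f_1\,dm\int f_2\,dm\Bigr|
\lesssim e^{-\kappa|b|}\calS_k(f_1)\calS_k(f_2).
\]
\end{enumerate}
\end{theorem}

Part (1) is the theorem of Lubotzky, Mozes, and Raghunathan \cite{LMR}. Part (2) holds
because $m\{h>t\}$ decays exponentially \cite[\S5]{KM}. Both are elementary for cocompact
lattices. Part (3) follows from the spectral gap of each simple factor of $G$ on
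$L^2_0(G/\Gamma)$; see \cite[\S3]{KM}. For factors of higher rank the gap comes from property
(T). In general it is \cite[Theorem~1.12]{KM} for non-uniform lattices, and it rests on
\cite{Clo} for cocompact ones; see the introduction of \cite{KS}.

\subsection{Groups with center}
Now let $Z$ be arbitrary. The space $G/\Gamma$ is a finite cover of $\Ad(G)/\Ad(\Gamma)$
with deck group $Z/Z_0$. The functions $h$ on the two spaces differ by a bounded amount, so
(2) holds on $G/\Gamma$. Applying (3) to the functions $\sum_{z\in Z/Z_0}f_i(z\,\cdot)$
gives, for \emph{non-negative} $f_1,f_2\in C_2^\infty$,
\begin{equation}\label{eq:mix}
\int f_1(bx)f_2(x)\,dm(x)\lesssim
\int f_1\,dm\int f_2\,dm+e^{-\kappa|b|}\calS_k(f_1)\calS_k(f_2).
\end{equation}
This is the only form of mixing we use. Part (1) also persists.

\begin{lemma}\label{lem:qi}
The group $Z_0$ is finitely generated, and its word length satisfies
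$\len_{Z_0}(z)\lesssim|z|$. Moreover $\len(\gamma)\asymp|\gamma|$ for $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
The map $G\to K$, $kan\mapsto k$, is right $AN$-invariant and $Z$-equivariant. Since $G/ZAN$
is compact, its derivative is bounded, so it is Lipschitz for the intrinsic metric of $K$.
The group $Z_0$ is discrete and cocompact in the connected group $K$, so the first assertion
follows from the \v Svarc--Milnor lemma. (Additive constants can be absorbed, because
$|\gamma|$ is bounded below on $\Gamma\smallsetminus\{1\}$.)

The bound $|\gamma|\lesssim\len(\gamma)$ is the triangle inequality. By
Theorem~\ref{thm:facts}(1) for $\Ad(\Gamma)$, we can write $\gamma=z\gamma'$ with $z\in Z_0$
and $\len(\gamma')\lesssim|\gamma|$. Then $|z|\le|\gamma|+|\gamma'|\lesssim|\gamma|$, and so
$\len(z)\lesssim\len_{Z_0}(z)\lesssim|\gamma|$.
\end{proof}

\subsection{First properties of the cost}
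The cocycle identity for $\beta$ gives
\begin{equation}\label{eq:sub}
c(gg',x)\le c(g,g'x)+c(g',x),\qquad c(g\inv,gx)=c(g,x).
\end{equation}
We have $\ell(\gamma)\lesssim\len(\gamma)\lesssim|\gamma|$ and
$|\beta(g,x)|\le h(gx)+|g|+h(x)$. Therefore
\begin{equation}\label{eq:cbound}
c(g,x)\lesssim|g|+h(x).
\end{equation}
Integrating these relations, we obtain
\begin{equation}\label{eq:L}
L(gg')\le L(g)+L(g'),\qquad L(g\inv)=L(g),\qquad L(g)\lesssim1+|g|.
\end{equation}

\section{Averaging over Bowen balls}\label{sec:bowen}

\subsection{Bowen balls and their volumes}
Let $Q=K\Gamma/\Gamma$, a compact subset of $G/\Gamma$. Choose a basis $(e_i)$ of $\lieg$
with $\Ad(a)e_i=e^{\chi_i(a)}e_i$ for $a\in A$, where the $\chi_i\colon A\to\R$ are
homomorphisms. For $0<r_0<r_1$ put
\[
U=\exp\Bigl\{\sum t_ie_i:|t_i|<r_0\Bigr\},\qquad
V=\exp\Bigl\{\sum t_ie_i:|t_i|<r_1\Bigr\}.
\]
Fix $r_1$ so small that $\|\ad Y\|\le1$ on the box defining $V$, that $|w|\le1$ on $V$, and
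that $w\mapsto wx$ is injective on $V$ for every $x\in Q$. Then fix $r_0$ so small that
$\overline U\,\overline U\subset V$. The \emph{Bowen balls} of $a\in A$ are
\[
U_a=U\cap a\inv Ua,\qquad V_a=V\cap a\inv Va .
\]
They are symmetric, $U_aU_a\subset V_a$, and $aU_aa\inv=U_{a\inv}$. We write
\[
\E_a[F(w)]=\frac1{m_G(U_a)}\int_{U_a}F(w)\,dm_G(w).
\]

The exponential map is a diffeomorphism onto its image on the $\Ad$-invariant set of
$Y\in\lieg$ for which $\ad Y$ has spectral radius less than $\pi$. Hence $U_a$ is the image
of the box $|t_i|<r_0e^{-\chi_i(a)^+}$, where $t^+=\max(t,0)$, and likewise for $V_a$. It
follows that
\begin{equation}\label{eq:vol}
m_G(U_a)\asymp m_G(V_a)\asymp\prod_ie^{-\chi_i(a)^+}.
\end{equation}
If $b$ is a negative power of $a$, then for each $i$ at least one of $\chi_i(a)^+$ and
$\chi_i(b)^+$ is zero. Intersecting the two boxes, we find that in this case
\begin{equation}\label{eq:transverse}
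m_G(V_a\cap V_b)\asymp m_G(U_a)\,m_G(U_b).
\end{equation}

Moving within a Bowen ball has little effect on the cost. To state this, put
\[
\psi_a(x)=1+c(a,x)+h(x)+h(ax).
\]
Since $h\in L^2(m)$, the definition of $L$ and \eqref{eq:cbound} give
\begin{equation}\label{eq:psi}
\int\psi_a\,dm\lesssim1+L(a),\qquad\|\psi_a\|_2\lesssim1+|a|.
\end{equation}

\begin{lemma}\label{lem:perturb}
For all $a\in A$, $w\in V_a$, and $x\in G/\Gamma$, we have $c(a,x)\lesssim\psi_a(wx)$.
\end{lemma}

\begin{proof}
Let $u=aw\inv a\inv$, so that $a=uaw$ and $|u|,|w|\le1$. By \eqref{eq:sub},
\[
c(a,x)\le c(u,awx)+c(a,wx)+c(w\inv,wx).
\]
Apply \eqref{eq:cbound} to the first and last terms.
\end{proof}

\subsection{The cost of the backward ray}

\begin{lemma}\label{lem:ray}
Let $a\in A$ and $x\in Q$, and let $b$ be a negative power of $a$. Then
\[
\E_a[c(b,wx)]\lesssim1+L(b).
\]
\end{lemma}

\begin{proof}
Choose $v\in U_b$ and $w\in U_a$ independently and uniformly. The product $vw$ lies in $V$,
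and its density with respect to $m_G$ is
\[
p(g)=\frac{m_G(W_g)}{m_G(U_a)\,m_G(U_b)},\qquad W_g=\{w\in U_a:gw\inv\in U_b\}.
\]
If $w,w_0\in W_g$, then $ww_0\inv=(gw\inv)\inv(gw_0\inv)$ belongs to both $V_a$ and $V_b$.
So $W_g$ lies in a right translate of $V_a\cap V_b$, and $p\lesssim1$ by
\eqref{eq:transverse}.

Lemma~\ref{lem:perturb} gives $c(b,wx)\lesssim\psi_b(vwx)$. We average over $v$ and $w$ and
use that $g\mapsto gx$ is injective on $V$:
\[
\E_a[c(b,wx)]\lesssim\int_Vp(g)\,\psi_b(gx)\,dm_G(g)\lesssim\int\psi_b\,dm\lesssim1+L(b).
\qedhere
\]
\end{proof}

\subsection{The cost of distant segments}

\begin{lemma}\label{lem:far}
There is $R\in\N$ with the following property. If $x\in Q$, and if $a,s,b\in A$ satisfy
$|s|=|a|$ and $|b|\ge R|a|$, then
\[
\E_a[c(s,bwx)]\lesssim1+L(s).
\]
\end{lemma}

\begin{proof}
Fix $\rho\in C_c^\infty(V)$ with $0\le\rho\le1$ and $\rho=1$ on $U$. For $a\in A$ put
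\[
\rho_a(w)=\frac{\rho(w)\,\rho(awa\inv)}{m_G(U_a)}.
\]
This function is supported in $V_a$ and dominates the uniform density on $U_a$. By
\eqref{eq:vol}, $1\le\int\rho_a\,dm_G\lesssim1$. Both $\|\Ad(a)\|$ and $1/m_G(U_a)$ grow at
most exponentially in $|a|$. So there is a constant $C_1$ such that the left- and
right-invariant derivatives of $\rho_a$ of order at most $k$ are $\lesssim e^{C_1|a|}$ in
absolute value.

We apply \eqref{eq:mix} to two functions on $G/\Gamma$. The first is given by
$f(wx)=\rho_a(w)$ for $w\in V$, and $f=0$ outside $Vx$. It satisfies
\[
\int f\,dm\lesssim1,\qquad\calS_k(f)\lesssim e^{C_1|a|}.
\]
The second is
\[
\varphi(y)=\int_G\rho_s(v)\,\psi_s(vy)\,dm_G(v).
\]
By Lemma~\ref{lem:perturb}, $c(s,y)\lesssim\varphi(y)$ for every $y$. Since
$\varphi(gy)=\int\rho_s(vg\inv)\psi_s(vy)\,dm_G(v)$, derivatives of $\varphi$ fall on
$\rho_s$. Thus $\varphi\in C_2^\infty$, and \eqref{eq:psi} and Minkowski's inequality give
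\[
\int\varphi\,dm\lesssim1+L(s),\qquad\calS_k(\varphi)\lesssim e^{C_1|s|}(1+|s|).
\]
As $|s|=|a|$, we conclude that
\[
\E_a[c(s,bwx)]\lesssim\int\varphi(by)f(y)\,dm(y)
\lesssim1+L(s)+e^{-\kappa|b|+(2C_1+1)|a|}.
\]
Any integer $R\ge(2C_1+1)/\kappa$ has the required property.
\end{proof}

\section{Maximal growth is bounded by typical growth}\label{sec:E}

\subsection{The detour}
Fix $R$ as in Lemma~\ref{lem:far}. For each $a\in A$ choose $a_\perp\in A$ with
$|a_\perp|=|a|$ and $\log a_\perp$ orthogonal to $\log a$. This is possible because
$\dim A\ge2$.

\begin{proposition}\label{prop:detour}
If $a\in A$ and both $x$ and $ax$ lie in $Q$, then
\[
c(a,x)\lesssim1+L(a)+L(a_\perp).
\]
\end{proposition}

\begin{proof}
For $w\in U_a$ put $w'=awa\inv$. The function $h$ is uniformly bounded at the points $wx$
and $awx=w'ax$. So Lemma~\ref{lem:perturb} gives
\begin{equation}\label{eq:start}
c(a,x)\lesssim1+\E_a[c(a,wx)].
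\end{equation}

Walk in $\Z^2$ by unit steps along the three segments
\[
(-R,0)\ \to\ (-R,R)\ \to\ (R+1,R)\ \to\ (R+1,0).
\]
Let $b_0,\dots,b_{4R+1}$ be the images of the successive vertices under the map
$(p,q)\mapsto a^pa_\perp^q$. Then $b_0=a^{-R}$ and $b_{4R+1}=a^{R+1}$. Each
$s_j=b_{j+1}b_j\inv$ is one of $a$, $a_\perp$, $a_\perp\inv$, and $|b_j|\ge R|a|$ by
\eqref{eq:kak}. Since $a=a^{-R}s_{4R}\cdots s_0\,a^{-R}$, the relations \eqref{eq:sub} give
\[
c(a,wx)\le c(a^{-R},wx)+\sum_{j=0}^{4R}c(s_j,b_jwx)+c(a^R,w'ax).
\]
Average over $w\in U_a$. By Lemma~\ref{lem:ray} and \eqref{eq:L}, the first term contributes
$\lesssim1+RL(a)$. The element $w'$ is uniformly distributed in $U_{a\inv}$, so
Lemma~\ref{lem:ray}, applied to $a\inv$ and $ax\in Q$, gives the same bound for the last
term. By Lemma~\ref{lem:far}, each of the $4R+1$ other terms contributes
$\lesssim1+L(a)+L(a_\perp)$. As $R$ is a constant, the proposition follows from
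\eqref{eq:start}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:E}}
Let $o\in G/\Gamma$ be the identity coset. Since $\sigma(o)=1$, we have
$c(\gamma,o)=\ell(\gamma)$ for $\gamma\in\Gamma$. For $z\in Z_0$ we have $\beta(z,x)=z$ for
all $x$, and so $L(z)=\ell(z)$.

Fix a compact set $K_0\subset K$ with $K=Z_0K_0$. Given $\gamma\ne1$, write
$\gamma=zk_1ak_2$ with $z\in Z_0$, $k_1,k_2\in K_0$, and $a\in A$. By \eqref{eq:kak},
$|a|\le|\gamma|$, and hence $|z|\lesssim|\gamma|$. The points $x=k_2o$ and $ax=k_1\inv o$ lie
in $Q$. By \eqref{eq:sub}, \eqref{eq:cbound}, and Proposition~\ref{prop:detour},
\[
\ell(\gamma)\le\ell(z)+c(k_1,ax)+c(a,x)+c(k_2,o)\lesssim1+L(z)+L(a)+L(a_\perp).
\]
This proves \eqref{eq:E}.

Now suppose that $L(a^n)/n\to0$ for every $a\in ZA$. Let $a_1,\dots,a_d$ consist of the
exponentials of a basis of $\liea$ together with generators of $Z_0$. By \eqref{eq:kak} and
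Lemma~\ref{lem:qi}, every $g\in A\cup Z_0$ has the form $g_0a_1^{n_1}\cdots a_d^{n_d}$ with
$|g_0|\lesssim1$, $n_i\in\Z$, and $\sum|n_i|\lesssim1+|g|$. By \eqref{eq:L}, for each
$\varepsilon>0$ the function $L(g)-\varepsilon|g|$ is therefore bounded above on
$A\cup Z_0$. The second assertion follows from \eqref{eq:E}, since
$|\gamma|\lesssim\len(\gamma)$. \qed

\section{Lyapunov exponents over the Haar measure}\label{sec:measure}

We return to the setting of Section~\ref{sec:D}.

\subsection{The norm-growth cocycle}
Let $S$ be the compact metrizable space of pairs $(v,\tau)$, where $v\in\calE_0$ is a unit
vector and $\tau\in\{1,-1\}$. The sign lets us treat expansion and contraction together.
Define an action of $\Gamma$ on $S$, and a continuous additive cocycle over it, by
\[
\gamma(v,\tau)=\Bigl(\frac{\gamma v}{\|\gamma v\|},\tau\Bigr),\qquad
\Psi_0(\gamma,(v,\tau))=\tau\log\|\gamma v\|.
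\]
Then
\[
\ell(\gamma)=\max_{\xi\in S}\Psi_0(\gamma,\xi)=\max_{\xi\in S}|\Psi_0(\gamma,\xi)|
\]
is a length function. For each $\gamma$ choose a point $\xi_\gamma\in S$ with
$\Psi_0(\gamma,\xi_\gamma)=\ell(\gamma)$.

The group $G$ acts on $G/\Gamma\times S$ by $g(x,\xi)=(gx,\beta(g,x)\xi)$. The functions
$\Psi_g(x,\xi)=\Psi_0(\beta(g,x),\xi)$ satisfy
\begin{equation}\label{eq:add}
\Psi_{gg'}=\Psi_g\circ g'+\Psi_{g'}.
\end{equation}

\subsection{Measures with a fixed projection}
Let $\calP$ be the convex set of Borel probability measures on $G/\Gamma\times S$ that
project to $m$, with the weak-$*$ topology.

\begin{lemma}\label{lem:P}
The set $\calP$ is compact and metrizable. For each $g\in G$, the maps
$\eta\mapsto g_*\eta$ and $\eta\mapsto\int\Psi_g\,d\eta$ are continuous on $\calP$.
\end{lemma}

\begin{proof}
The set $\calP$ is closed in the space of probability measures, and it is tight because $S$
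is compact. This gives the first assertion.

Consider the Banach space $B=L^1(G/\Gamma,m;C(S))$, with norm
$\|F\|_B=\int\max_\xi|F(x,\xi)|\,dm(x)$. The subspace $C_c(G/\Gamma\times S)$ is dense in
$B$, and $|\int F\,d\eta|\le\|F\|_B$ for all $\eta\in\calP$. So for each $F\in B$ the map
$\eta\mapsto\int F\,d\eta$ is a uniform limit of continuous functions on $\calP$, and is
continuous. It remains to note that $g_*$ preserves $\calP$, that $F\mapsto F\circ g$
preserves $B$, and that $\|\Psi_g\|_B=L(g)<\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}
Suppose that the action on $\calE_0$ does not have subexponential growth. By
Theorem~\ref{thm:E} there is $a\in ZA$ with
\[
\lambda:=\lim_{n\to\infty}\frac{L(a^n)}n>0;
\]
the limit exists by subadditivity. Let $\nu_n\in\calP$ be the image of $m$ under the Borel
map $x\mapsto(x,\xi_{\beta(a^n,x)})$, and put $\eta_n=\frac1n\sum_{j=0}^{n-1}a^j_*\nu_n$. By
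\eqref{eq:add},
\[
\int\Psi_a\,d\eta_n=\frac1n\int\Psi_{a^n}\,d\nu_n=\frac{L(a^n)}n .
\]
Also $a_*\eta_n-\eta_n$ has total variation at most $2/n$. By Lemma~\ref{lem:P}, the
sequence $(\eta_n)$ has a limit point, and it belongs to the compact convex set
\[
\calP_a=\Bigl\{\eta\in\calP:a_*\eta=\eta,\ \int\Psi_a\,d\eta=\lambda\Bigr\}.
\]

Every $b\in ZA$ commutes with $a$, so \eqref{eq:add} gives
$\Psi_a\circ b-\Psi_a=\Psi_b\circ a-\Psi_b$. The right side has integral zero against every
$a$-invariant measure in $\calP$. Hence $ZA$ preserves $\calP_a$. By the Markov--Kakutani
theorem, this abelian group fixes some $\eta\in\calP_a$.

The sign $\tau$ divides $G/\Gamma\times S$ into two $G$-invariant sets. Fix a value of $\tau$
such that the integral of $\Psi_a$ against $\eta$ over the corresponding set is positive.
Let $\eta'$ be the normalized restriction of $\eta$ to that set, and put
$\lambda'=\int\Psi_a\,d\eta'>0$. The measure $\eta'$ is $ZA$-invariant. Its projection to
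$G/\Gamma$ is $A$-invariant and absolutely continuous with respect to $m$, so it equals $m$
by ergodicity.

Let $\mu$ be the image of $\eta'$ in $X=G/\Gamma\times X_0$. It is $ZA$-invariant and
projects to $m$. By \eqref{eq:add}, $\int\Psi_{a^j}\,d\eta'=j\lambda'$ for all $j\in\Z$.
Therefore, for $n\ge1$,
\[
\int\log\|\calA(a^{\tau n},q)\|\,d\mu(q)\ \ge\ \tau\int\Psi_{a^{\tau n}}\,d\eta'
\ =\ n\lambda' .
\]
Thus $\ltop(a^\tau,\mu)\ge\lambda'>0$. \qed

\end{document}
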